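\documentclass[11pt, a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\modf}{mod}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\rad}{Rad}
\newcommand{\T}{\mathcal T}
\newcommand{\Se}{\mathbb S}
\newcommand{\op}{\mathrm{op}}
\newtheorem{definition}{Definition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[definition]{Example}
\newtheorem*{setup}{Setup}

\begin{document}
\title[Classifying representable abelian quotients]{Classifying the representable abelian quotients of triangulated categories}
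\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the objects \(T\) of a Hom-finite Krull-Schmidt triangulated category \(\T\) for which \(\Hom_\T(T,-)\) is full and dense.
We show that this property can be read off from one module and one triangle, both built from the AR-triangles ending in \(T\).
We then show that if \(\T\) is connected, there are two kinds of such objects: slices with hereditary endomorphism algebra, and iterated reflections of cluster-tilting objects.
No Calabi-Yau condition, rigidity or Serre duality is assumed.
In particular, if \(\T\) has a non-hereditary quotient of this form, then it has a cluster-tilting object. An example shows that the reflections cannot be omitted.
\end{abstract}
\maketitle

\section{Introduction}

The quotient of a triangulated category \(\T\) by a cluster-tilting subcategory is abelian \cite{KR,KZ}. Grimeland and Jacobsen \cite{GJ} studied more general abelian quotients \(\T/\mathcal J\), where \(\mathcal J\) is any ideal. If the projection is cohomological and the quotient has a projective generator, they showed that the projection has the form
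\[\Hom_\T(T,-):\T\rightarrow\modf\Gamma,\qquad \Gamma=\End_\T(T)^\op .\]
Their main theorem, recalled as Theorem \ref{GJ} below, says when such a functor is a quotient functor, that is, full and dense. It has one condition for each right minimal morphism in \(\add T\), and one for each indecomposable object \(X\) with \(\Hom_\T(T,X)\neq0\). This criterion has been carried over to \((d+2)\)-angulated categories by Jacobsen and J{\o}rgensen \cite{JJ}, and to extriangulated categories by Liu and Zhou \cite{LZ}.

The criterion leaves open which objects satisfy it. For a connected 2-Calabi-Yau category the answer is known: apart from a semisimple exception, \(T\) is cluster-tilting. This was proved in \cite[thm 27]{GJ} for categories with finitely many indecomposables, and in \cite[cor.~1.5]{LZ} in general. Beligiannis \cite{Bel} studied the rigid case. His theorem F, like \cite[thm 1.3]{LZ}, recognises cluster-tilting subcategories under a symmetry hypothesis which stands in for the 2-Calabi-Yau property.

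Without such a hypothesis there are other quotients, see \cite[examples 18 and 19]{GJ}. The purpose of this paper is to find all of them. We work in the setting of \cite{GJ}, and \(T\) is a non-zero basic object.

In section 2 we fix notation and recall the results we use. In section 3 we show that a connected category with a representable quotient functor has a Serre functor.

In section 4 we replace the two families of conditions from \cite{GJ} by one condition on one module and one condition on one object. We write \(\tau T\rightarrow E\rightarrow T\rightarrow\Sigma\tau T\) for the sum of the AR-triangles ending in the indecomposable summands of \(T\), if these exist.

\begin{theorem}\label{introtest}
\(\Hom_\T(T,-)\) is a quotient functor if and only if the AR-triangles ending in \(T\) exist and the following hold.
\begin{description}
\item[A] Every factor module of \(\Hom_\T(T,\tau T)\) is injective.
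\item[B] There is a triangle \(T_0\rightarrow E\rightarrow\tau T_1\xrightarrow h\Sigma T_0\) with \(T_0,T_1\in\add T\) and \(\Hom_\T(T,h)=0\).
\end{description}
\end{theorem}

In section 5 we settle the case where \(\Gamma\) is hereditary. In section 6 we define reflections, which apply \(\tau^{-1}\) to sources of \(T\) or \(\tau\) to sinks of \(T\), and show that they preserve quotient functors.

In section 7 we prove the classification.

\begin{theorem}\label{introclass}
Let \(\T\) be connected. Then \(\Hom_\T(T,-)\) is a quotient functor if and only if \(\T\) has a Serre functor and at least one of the following holds.
\begin{enumerate}
\item \(\Gamma\) is hereditary and \(E\in\add(T\oplus\tau T)\).
\item \(T\) is obtained from a cluster-tilting object by finitely many reflections.
\end{enumerate}
\end{theorem}

Thus the quotient is hereditary whenever \(\T\) has no cluster-tilting object. We also deduce that it is hereditary if no non-zero object is sent to zero, or if \(T\) is rigid but not cluster-tilting. We end with a non-hereditary quotient which is not equivalent to any cluster-tilting quotient of the same category.

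\section{Background}

\begin{setup}
Throughout, \(\T\) is a triangulated category over a field \(k\), Hom-finite and Krull-Schmidt, with suspension \(\Sigma\). We put \(D=\Hom_k(-,k)\), and an unadorned \(\Hom\) is taken in \(\T\).

We fix a non-zero basic object \(T=T^1\oplus\dots\oplus T^n\) with each \(T^i\) indecomposable, and write \(|T|=n\). We put \(\Gamma=\End(T)^\op\) and \(H=\Hom(T,-):\T\rightarrow\modf\Gamma\). The projective module \(HT^i\) is denoted by \(P_i\), and its top by \(S_i\).
\end{setup}

We call \(T\) a \emph{quotient object} if \(H\) is full and dense. By \cite[thm 14]{GJ}, every cohomological projection onto a non-zero abelian quotient with a projective generator is given by a quotient object.

An object \(X\) is \emph{\(T\)-supported}, or just \emph{supported}, if \(HX\neq0\). It is \emph{fully supported} if all its indecomposable summands are supported. The category \(\T\) is \emph{connected} if it is not the product of two non-zero triangulated subcategories.

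We use the following standard facts freely. The map \(\Hom(T_0,X)\rightarrow\Hom_\Gamma(HT_0,HX)\) is bijective for \(T_0\in\add T\). A morphism is right minimal if and only if it vanishes on no non-zero direct summand of its domain. In an AR-triangle the first morphism is left minimal and the second is right minimal.

\begin{theorem}[{\cite[thm 17]{GJ}}]\label{GJ}
\(T\) is a quotient object if and only if the following hold.
\begin{description}
\item[a] \(H\Sigma f\) is injective for every right minimal morphism \(f\) in \(\add T\).
\item[b] Every supported indecomposable \(X\) lies in a triangle \(T_1\rightarrow T_0\rightarrow X\xrightarrow h\Sigma T_1\) with \(T_0,T_1\in\add T\) and \(Hh=0\).
\end{description}
\end{theorem}

We have restated \textbf a using the long exact sequence. The step ``\textbf b implies full'' in the proof of that theorem does not use \textbf a, so \textbf b alone makes \(H\) full.

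The object \(T\) is \emph{rigid} if \(\Hom(T,\Sigma T)=0\), and \emph{cluster-tilting} if
\[\add T=\{X\mid\Hom(T,\Sigma X)=0\}=\{X\mid\Hom(X,\Sigma T)=0\}.\]
Cluster-tilting objects are quotient objects, see \cite{KZ} or \cite[thm 25]{GJ}.

Let \(\T_r\) be the full subcategory of objects \(X\) such that \(D\Hom(X,-)\) is representable, and define \(\T_l\) likewise using \(D\Hom(-,X)\). We need Chen's local form of a theorem of Reiten and Van den Bergh \cite{RV}.

\begin{theorem}[{\cite[Main Theorem and proof of prop.~2.8]{Chen}}]\label{chen}
The subcategories \(\T_r\) and \(\T_l\) are thick, and there is an equivalence \(\Se:\T_r\rightarrow\T_l\) with \(D\Hom(X,-)\cong\Hom(-,\Se X)\). An indecomposable \(X\) lies in \(\T_r\) if and only if an AR-triangle ends in \(X\). That triangle starts in \(\tau X=\Sigma^{-1}\Se X\).
\end{theorem}

So \(\T\) has a Serre functor precisely when \(\T_r=\T=\T_l\). For \(X\in\T_r\) we have an isomorphism, natural in \(Y\),
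\begin{equation}\label{AR}
\Hom(Y,\tau X)\cong D\Hom(X,\Sigma Y).
\end{equation}
If \(T\in\T_r\), we say that \emph{the AR-triangles ending in \(T\) exist}. We then write them as \(\tau T^j\rightarrow E^j\rightarrow T^j\rightarrow\Se T^j\), and put \(E=\bigoplus_jE^j\).

\section{Quotient functors force Serre duality}

In this section we show that the notion of a quotient object is self-dual. We use this to describe the modules \(H\Sigma T\) and \(H\tau T\). The first two lemmas are small variations on \cite[lemma 11 and thm 17]{GJ}.

\begin{lemma}\label{split}
Suppose that \(H\) is full, and let \(X\) be fully supported. A morphism \(f\) starting in \(X\) is a split monomorphism if \(Hf\) is, and a morphism \(f\) ending in \(X\) is a split epimorphism if \(Hf\) is.

If \(H\) is also dense, it gives a bijection from isomorphism classes of fully supported objects to isomorphism classes of modules, which preserves indecomposability.
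\end{lemma}

\begin{proof}
The kernel of the surjection \(\End(X)\rightarrow\End_\Gamma(HX)\) contains no non-zero idempotent, so it lies in the radical. Hence an endomorphism \(e\) of \(X\) with \(He=1\) is invertible, and one of the two rings is local if and only if the other is. The statements follow by lifting inverses and one-sided inverses along \(H\).
\end{proof}

For the rest of this section \(T\) is a quotient object.

\begin{lemma}\label{pres}
Let \(X\) be fully supported.
\begin{enumerate}
\item There is a triangle \(T_1\xrightarrow dT_0\rightarrow X\xrightarrow h\Sigma T_1\) with \(T_0,T_1\in\add T\), such that \(HT_1\rightarrow HT_0\rightarrow HX\rightarrow0\) is a minimal projective presentation.
\item If \(W\rightarrow T'\xrightarrow pX\rightarrow\Sigma W\) is a triangle with \(T'\in\add T\) and \(Hp\) surjective, then \(W\in\add T\).
\end{enumerate}
\end{lemma}

\begin{proof}
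Take a sum of triangles given by \textbf b, and cancel isomorphisms from \(d\) to make it radical. Suppose that \(d\) vanishes on a summand \(T''\) of \(T_1\). Then the inclusion \(\Sigma T''\rightarrow\Sigma T_1\) factors through \(h\). So \(\Sigma T''\) is a summand of \(X\) with \(H\Sigma T''=0\), and \(T''=0\). Thus \(d\) is also right minimal, which gives (1).

In (2), \(Hp\) is the sum of a projective cover and a zero map. Hence \(p\) is isomorphic to the sum of \(T_0\rightarrow X\) and some \(T''\rightarrow0\), and \(W\cong T_1\oplus T''\).
\end{proof}

\begin{theorem}\label{serre}
Let \(T\) be a quotient object.
\begin{enumerate}
\item The AR-triangles ending in \(T\) exist, and \(\Se T\) is fully supported.
\item \(\Se T\) is a quotient object of \(\T^\op\).
\item The thick subcategory \(\thick T\) generated by \(T\) is a direct factor of \(\T\).
\item If \(\T\) is connected, then \(\T=\thick T\), the category \(\T\) has a Serre functor, and \(T\) is a quotient object of \(\T^\op\).
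\end{enumerate}
\end{theorem}

\begin{proof}
Let \(J\) be fully supported with \(HJ\cong D\Gamma\). Suppose that \(u:X\rightarrow J\) satisfies \(Hu=0\), and form a triangle \(X\xrightarrow uJ\xrightarrow vY\rightarrow\Sigma X\). Then \(Hv\) is a monomorphism from an injective module, so it splits. By Lemma \ref{split}, \(v\) splits, and \(u=0\). As \(H\) is full, we obtain
\[\Hom(-,J)\cong\Hom_\Gamma(H-,D\Gamma)\cong D\Hom(T,-).\]
So \(T\in\T_r\) and \(J\cong\Se T\), which is (1). The first isomorphism shows that \(\Hom(-,J)\) is \(H\) followed by a duality of module categories. This gives (2).

By \textbf b we have \(J\in\thick T\), and by \textbf b in \(\T^\op\) we have \(T\in\thick J\). Let \(\T'\) be the triangulated subcategory of objects \(Z\) with \(H\Sigma^mZ=0\) for all \(m\in\mathbb Z\). Then \(\Hom(\thick T,\T')=0\) and \(\Hom(\T',\thick J)=0\). An indecomposable object outside \(\T'\) has a supported shift, so it lies in \(\thick T\) by \textbf b. Hence \(\T=\thick T\times\T'\).

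If \(\T\) is connected, then \(\T=\thick T=\thick J\). Since \(T\in\T_r\) and \(J\in\T_l\), Theorem \ref{chen} gives a Serre functor. It is an autoequivalence, so the last claim follows from (2).
\end{proof}

Each non-zero factor of \(\thick T\) contains a summand of \(T\). So \(\thick T\) is a finite product of connected categories, and \(H\) can be studied on each of them separately. Assuming \(\T\) to be connected is therefore no restriction.

By the \emph{dual} of a statement we mean the same statement for \(\Se T\) in \(\T^\op\). This replaces \(H\) by \(DH\), and \(\Sigma T\) by \(\Sigma^{-1}\Se T=\tau T\). In the next lemma we allow \(HZ=0\).

\begin{lemma}\label{key}
Let \(Z\) be indecomposable and let \(T_0\in\add T\).
\begin{enumerate}
\item If there is a non-zero \(u:Z\rightarrow\Sigma T_0\) with \(Hu\) injective, then \(Z\in\add\Sigma T\).
\item If there is a non-zero \(u:\tau T_0\rightarrow Z\) with \(Hu\) surjective, then \(Z\in\add\tau T\).
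\end{enumerate}
\end{lemma}

\begin{proof}
The statements are dual, and we prove (1). Form a triangle \(T_0\xrightarrow vY\xrightarrow yZ\xrightarrow u\Sigma T_0\). Then \(Hy=0\), so \(Hv\) is surjective.

Suppose that \(p:Y\rightarrow Y'\) is the projection onto an indecomposable summand with \(HY'=0\). Then \(pv=0\), so \(p=p'y\) for some \(p':Z\rightarrow Y'\). This \(p'\) is a split epimorphism between indecomposables, hence invertible. So \(y\) is a split epimorphism, contradicting \(u\neq0\). Thus \(Y\) is fully supported, and \(\Sigma^{-1}Z\in\add T\) by Lemma \ref{pres}(2).
\end{proof}

\begin{lemma}\label{hered}
\begin{enumerate}
\item If \(\Sigma T^i\) is supported, then \(\Sigma T^i\in\add T\).
\item Every indecomposable submodule of \(H\Sigma T\) is projective and isomorphic to some \(H\Sigma T^l\).
\item Every factor module of \(H\tau T\) is injective.
\end{enumerate}
\end{lemma}

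\begin{proof}
For (1) we argue as in the proof of \cite[thm 25]{GJ}. By \textbf b there is a triangle \(T_1\rightarrow T_0\rightarrow\Sigma T^i\xrightarrow h\Sigma T_1\) with \(Hh=0\). If \(h\neq0\), then \(\Sigma^{-1}h\) is right minimal, so \(Hh\) is injective by \textbf a. This is impossible. Hence \(h=0\), and \(\Sigma T^i\) is a summand of \(T_0\).

The inclusion of an indecomposable submodule of \(H\Sigma T\) has the form \(Hu\) for some \(u:Z\rightarrow\Sigma T\) with \(Z\) indecomposable. So (2) follows from Lemma \ref{key}(1) and (1). In particular all submodules of \(H\Sigma T\) are projective, and (3) is the dual of this.
\end{proof}

The following consequence is known for cluster-tilting objects \cite{KR,KZ} and for rigid quotient objects \cite[thm B]{Bel}.

\begin{corollary}
The algebra \(\Gamma\) is Gorenstein of dimension at most one.
\end{corollary}

\begin{proof}
Apply Lemma \ref{pres}(1) to \(X=\Se T\). The kernel of \(Hd\) is a factor module of \(H\tau T\). It is therefore injective, hence a summand of \(HT_1\), hence zero by minimality. So \(D\Gamma\) has projective dimension at most one. The other half is dual.
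\end{proof}

\section{Can quotient functors be detected locally?}\label{local}

In this section we prove Theorem \ref{introtest}. A local criterion of a similar nature is the theorem of Xu and Ouyang \cite{XO}, that a maximal rigid object without loops in a connected 2-Calabi-Yau category is cluster-tilting.

We need three lemmas. The splitting in the first also occurs in the proof of \cite[thm 27]{GJ}.

\begin{lemma}\label{middle}
Suppose that \(H\) is full, that \(\tau T^j\xrightarrow fE^j\xrightarrow gT^j\rightarrow\Se T^j\) is an AR-triangle, and that \(\rad P_j\cong HR\) with \(R\) fully supported. Then \(E^j\cong R\oplus Z\), where \(HZ=\Ker Hg=\im Hf\). If \(T\) is a quotient object, then \(Z\in\add\tau T\).
\end{lemma}

\begin{proof}
The image of \(Hg\) is \(\rad P_j\). Choose \(r:R\rightarrow T^j\) such that \(Hr\) is the inclusion of the radical, and \(\rho:E^j\rightarrow R\) with \(Hg=Hr\circ H\rho\). As \(r\) is not a split epimorphism, \(r=gs\) for some \(s\). Then \(H(\rho s)=1\), so \(\rho\) is a split epimorphism by Lemma \ref{split}. Its kernel \(Z\) satisfies \(HZ=\Ker H\rho=\Ker Hg\).

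Let \(Z'\) be an indecomposable summand of \(Z\). The component \(\tau T^j\rightarrow Z'\) of \(f\) is non-zero, and \(H\) takes it to a surjection. The last claim follows from Lemma \ref{key}(2).
\end{proof}

\begin{lemma}\label{module}
Let \(M\) be a module all of whose factor modules are injective.
\begin{enumerate}
\item Every composition factor of \(M\) has injective dimension at most one.
\item If \(\varphi:Q_1\rightarrow Q_0\) is a right minimal morphism of projective modules, then every \(\psi:Q_1\rightarrow M\) factors through \(\varphi\).
\end{enumerate}
\end{lemma}

\begin{proof}
A subfactor \(M''/M'\) is the kernel of the surjection \(M/M'\rightarrow M/M''\) between injective modules. This gives (1).

Put \(K=\Ker\varphi\). Since \(Q_1\rightarrow\im\varphi\) is a projective cover, each composition factor \(S\) of \(M\) satisfies
\[\Hom_\Gamma(K,S)\cong\Ext^1_\Gamma(\im\varphi,S)\cong\Ext^2_\Gamma(\Coker\varphi,S)=0.\]
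Hence \(\psi(K)=0\). The induced map \(\im\varphi\rightarrow M\) extends to \(Q_0\), as \(M\) is injective.
\end{proof}

The third lemma says that \(\Sigma\) and \(\tau\) are related, as in a 2-Calabi-Yau category, wherever \(\Gamma\) fails to be hereditary.

\begin{lemma}\label{core}
Let \(T\) be a quotient object, and suppose that \(S_l\) has injective dimension at least two. Then \(H\Sigma T^l=0\) and \(\Sigma T^l\in\add\tau T\).
\end{lemma}

\begin{proof}
By Lemmas \ref{hered}(3) and \ref{module}(1), \(S_l\) is not a composition factor of \(H\tau T\). So \(\Hom(T^l,\tau T)=0\), and \(H\Sigma T^l=0\) by (\ref{AR}).

Choose \(j\) with \(\Ext^1_\Gamma(\rad P_j,S_l)\cong\Ext^2_\Gamma(S_j,S_l)\neq0\). Let \(R\) be as in Lemma \ref{middle}, and let \(T_1\xrightarrow dT_0\rightarrow R\xrightarrow h\Sigma T_1\) be as in Lemma \ref{pres}(1). By the choice of \(j\) there is a split epimorphism \(p:\Sigma T_1\rightarrow\Sigma T^l\). It does not factor through the radical morphism \(\Sigma d\), so \(ph\neq0\). Since \(R\) is a summand of \(E^j\), the middle term of the exact sequence
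\[0=\Hom(T^j,\Sigma T^l)\rightarrow\Hom(E^j,\Sigma T^l)\rightarrow\Hom(\tau T^j,\Sigma T^l)\]
is non-zero. Hence so is the last term, and Lemma \ref{key}(2) applies.
\end{proof}

We can now prove Theorem \ref{introtest}, together with a small addition.

\begin{theorem}\label{test}
\(T\) is a quotient object if and only if the AR-triangles ending in \(T\) exist and the following hold.
\begin{description}
\item[A] Every factor module of \(H\tau T\) is injective.
\item[B] There is a triangle \(T_0\xrightarrow\alpha E\xrightarrow\beta\tau T_1\xrightarrow h\Sigma T_0\) with \(T_0,T_1\in\add T\) and \(Hh=0\).
\end{description}
Condition \textbf B alone implies that \(H\) is full.
\end{theorem}

\begin{proof}
\textbf{Full and dense implies A and B:}
The AR-triangles exist by Theorem \ref{serre}, and \textbf A is Lemma \ref{hered}(3). By Lemma \ref{middle} we have \(E\cong R\oplus Z\), where \(R\) is fully supported, \(HR\cong\rad\Gamma\) and \(Z\in\add\tau T\).

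Let \(T'\xrightarrow dT_0\rightarrow R\rightarrow\Sigma T'\) be as in Lemma \ref{pres}(1). If \(T^l\) is a summand of \(T'\), then \(\Ext^2_\Gamma(\Gamma/\rad\Gamma,S_l)\neq0\). By Lemma \ref{core} we get \(H\Sigma T'=0\) and \(\Sigma T'\in\add\tau T\). So the triangle
\[T_0\rightarrow R\oplus Z\rightarrow\Sigma T'\oplus Z\xrightarrow{(-\Sigma d\ \ 0)}\Sigma T_0\]
is as required in \textbf B.

For the converse, we verify the conditions of Theorem \ref{GJ}.

\textbf{A implies a:}
Let \(f\) be a right minimal morphism in \(\add T\). By Lemma \ref{module}(2), the map \(\Hom(f,\tau T)\) is surjective. By (\ref{AR}), \(H\Sigma f\) is injective.

\textbf{B implies b:}
Let \(X\) be a supported indecomposable. Complete a right \(\add T\)-approximation of \(X\) to a triangle
\[W\xrightarrow wT'\rightarrow X\xrightarrow x\Sigma W.\]
Then \(Hx=0\), and we must show that \(W\in\add T\). Since \(H\Sigma w\) is injective, (\ref{AR}) shows that every morphism \(W\rightarrow\tau T_1\) factors through \(w\).

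Suppose that \(W'\) is an indecomposable summand of \(W\) outside \(\add T\), and let \(w'\) be the restriction of \(w\) to \(W'\). Then every morphism \(W'\rightarrow\tau T_1\) factors through \(w'\). We claim that \(\Hom(W',T)=0\).

Let \(g:E\rightarrow T\) be the sum of the right almost split morphisms. Any \(\varphi:W'\rightarrow T\) is radical, so \(\varphi=g\psi\) for some \(\psi:W'\rightarrow E\). Write \(\beta\psi=\gamma w'\) with \(\gamma:T'\rightarrow\tau T_1\). As \(Hh=0\), we have \(h\gamma=0\), so \(\gamma=\beta\gamma'\) for some \(\gamma':T'\rightarrow E\). Now \(\beta(\psi-\gamma'w')=0\), so \(\psi-\gamma'w'=\alpha\chi\) for some \(\chi:W'\rightarrow T_0\). Therefore
\[\varphi=(g\gamma')w'+(g\alpha)\chi,\]
where \(g\gamma'\) and \(g\alpha\) are radical morphisms in \(\add T\). So the \(\End(T)\)-module \(\Hom(W',T)\) equals its own radical. The claim follows by Nakayama's lemma.

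In particular \(w'=0\), so the inclusion \(\Sigma W'\rightarrow\Sigma W\) factors through \(x\). Since \(X\) is indecomposable, the resulting split monomorphism \(\Sigma W'\rightarrow X\) is invertible, and \(x\) is a split monomorphism. But \(Hx=0\) and \(HX\neq0\), a contradiction.

The last statement holds because \textbf b implies that \(H\) is full.
\end{proof}

\begin{example}
Consider the stable module category from \cite{KZ} and \cite[example 18]{GJ}. Its AR-quiver is a cycle \(X_0\rightarrow X_1\rightarrow X_2\rightarrow X_3\rightarrow X_0\), with \(\tau X_i=X_{i-2}\). Let \(T=X_1\oplus X_2\). Then \(\tau T=X_3\oplus X_0\) and \(E=X_0\oplus X_1\), so \textbf B holds with a split triangle. The module \(H\tau T=HX_3\) is simple and injective, so \textbf A holds as well.
\end{example}

\section{The hereditary case}

The condition \(E\in\add(T\oplus\tau T)\) says that each arrow of the AR-quiver ending in \(T\) starts in \(T\) or in \(\tau T\). It is familiar from the theory of slices and presections, see \cite{ABS}. We show that for hereditary \(\Gamma\) nothing else needs to be checked.

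\begin{theorem}\label{slice}
Suppose that the AR-triangles ending in \(T\) exist. Then any two of the following statements imply the third.
\begin{enumerate}
\item \(T\) is a quotient object.
\item \(\Gamma\) is hereditary.
\item \(E\in\add(T\oplus\tau T)\).
\end{enumerate}
\end{theorem}

\begin{proof}
\textbf{(1) and (2) imply (3):}
Each \(\rad P_j\) is projective, so we can take \(R\in\add T\) in Lemma \ref{middle}.

\textbf{(1) and (3) imply (2):}
Let \(X\) be an indecomposable summand of the object \(R\) in Lemma \ref{middle}. Then \(HX\) is a non-zero proper submodule of the indecomposable module \(P_j\), so it is not injective. By \textbf A we get \(X\notin\add\tau T\), and hence \(X\in\add T\). Thus each \(\rad P_j\) is projective.

\textbf{(2) and (3) imply (1):}
Condition \textbf B holds with a split triangle, so \(H\) is full. As \(\Gamma\) is hereditary, \textbf A follows once each \(H\tau T^j\) is injective. We prove this by descending induction on the length of \(P_j\).

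Lemma \ref{middle} applies with \(R\in\add T\), and gives \(E^j\cong R\oplus Z\). The restriction of \(g\) to an indecomposable summand of \(Z\) is non-zero and is killed by \(H\). So no such summand lies in \(\add T\), and \(Z\in\add\tau T\) by (3).

Let \(\tau T^l\) be a summand of \(Z\). The component \(\tau T^j\rightarrow\tau T^l\) of \(f\) is a non-zero non-isomorphism. Since \(\tau\) is fully faithful on \(\add T\), there is a non-zero non-isomorphism \(P_j\rightarrow P_l\). It is injective by (2), so \(P_l\) is longer than \(P_j\). By induction, \(HZ\) is injective.

The AR-triangle gives an exact sequence
\[H\Sigma^{-1}T^j\rightarrow H\tau T^j\rightarrow HZ\rightarrow0.\]
If \(T^j\notin\add\Sigma T\), then every morphism \(\Sigma T\rightarrow T^j\) factors through \(g\). So the first map is zero, and \(H\tau T^j\cong HZ\) is injective. If \(T^j\cong\Sigma T^m\), then \(H\tau T^j\cong D\Hom(T^m,T)\) by (\ref{AR}), and this is injective too.
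\end{proof}

\section{Reflections preserve quotient functors}

In this section \(\T\) is connected and has a Serre functor. We call \(T^i\) a \emph{source} of \(T\) if \(\rad(T,T^i)=0\), that is, if \(P_i\) is simple. We call it a \emph{sink} if \(\rad(T^i,T)=0\). The following is modelled on the reflections of Bernstein, Gelfand and Ponomarev \cite{BGP} and of Auslander, Platzeck and Reiten \cite{APR}.

\begin{definition}\label{refl}
Let \(T=U\oplus V\).
\begin{enumerate}
\item If \(U\) is a sum of sources and \(\Hom(V,\Sigma U)=0\), the \emph{reflection} of \(T\) at these sources is \(\tau^{-1}U\oplus V\).
\item If \(U\) is a sum of sinks and \(\Hom(U,\Sigma V)=0\), the \emph{reflection} of \(T\) at these sinks is \(\tau U\oplus V\).
\end{enumerate}
\end{definition}

In case (1), put \(U'=\tau^{-1}U\) and \(T'=U'\oplus V\). Since \(\Se U'\cong\Sigma U\), we have
\begin{equation}\label{vanish}
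\begin{aligned}
\Hom(U',V)&\cong D\Hom(V,\Sigma U)=0,\\
\Hom(U',\Sigma V)&\cong D\Hom(V,U)=0.
\end{aligned}
\end{equation}
Also \(\End(U')\cong\End(U)\) has zero radical. So \(T'\) is basic, \(U'\) is a sum of sinks of \(T'\), and the reflection of \(T'\) at these sinks is \(T\). Case (2) is case (1) in \(\T^\op\), so the two operations are inverse to each other.

\begin{theorem}\label{reflect}
Let \(T\) be a quotient object, and let \(T'\) be a reflection of \(T\). Then \(T'\) is a quotient object, and the number of isomorphism classes of unsupported indecomposables is the same for \(T\) and \(T'\).

In case (1) of Definition \ref{refl}, the AR-triangles starting in the summands of \(U\) have their middle terms in \(\add V\).
\end{theorem}

\begin{proof}
By Theorem \ref{serre}(4), \(\T\) and \(\T^\op\) have the same quotient objects. In view of the remarks above, it is enough to treat case (1). Let
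\[U\xrightarrow aB\xrightarrow bU'\xrightarrow c\Sigma U\]
be the sum of the AR-triangles starting in the summands of \(U\).

\textbf{The middle term:}
Let \(X\notin\add U\) be a \(T\)-supported indecomposable. Then \(HX\) is indecomposable and not a summand of the semisimple projective module \(HU\). So its top has no summand in common with \(HU\), and Lemma \ref{pres}(1) gives a triangle
\begin{equation}\label{Vpres}
T_1\rightarrow V_0\rightarrow X\xrightarrow h\Sigma T_1,\qquad T_1\in\add T,\quad V_0\in\add V,\quad Hh=0.
\end{equation}
Every morphism \(U\rightarrow X\) factors through \(V_0\). Since \(\rad(U,U)=0\), it follows that every radical morphism starting in \(U\) factors through \(\add V\). In particular \(a=yx\), where \(x\) ends in \(\add V\). As \(x\) is radical, \(x=za\) for some \(z\). Then \(yz\) is invertible by left minimality of \(a\), so \(B\in\add V\).

\textbf{The supported objects:}
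By (\ref{Vpres}), the \(T\)-supported indecomposables are the \(V\)-supported ones together with the summands of \(U\). The latter are not \(V\)-supported.

The summands of \(\Sigma U\) are \(U'\)-supported, by means of \(c\), and are not \(V\)-supported. Let \(X\notin\add\Sigma U\) be indecomposable with \(\Hom(V,X)=0\). A morphism \(U'\rightarrow X\) vanishes on \(B\), so it equals \(uc\) for some \(u:\Sigma U\rightarrow X\). This \(u\) is radical, so it factors through \(\Sigma a\), and \(uc=0\). Hence the \(T'\)-supported indecomposables are the \(V\)-supported ones together with the summands of \(\Sigma U\). This proves the statement on the number of unsupported objects.

\textbf{\(T'\) satisfies a:}
Let \(f:T_1'\rightarrow T_0'\) be right minimal in \(\add T'\). After splitting off an isomorphism we may assume that \(f\) is radical. Since \(U'\) is a sum of sinks, right minimality gives \(T_1'\in\add V\). So \(\Hom(U',\Sigma T_1')=0\) by (\ref{vanish}). It remains to show that a morphism \(x:\Sigma^{-1}V\rightarrow T_1'\) with \(fx=0\) is zero.

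Adding AR-triangles and a trivial triangle, we obtain a triangle
\[U_0\rightarrow V'\xrightarrow qT_0'\rightarrow\Sigma U_0\]
with \(U_0\in\add U\) and \(V'\in\add V\). Since \(\Hom(V,\Sigma U)=0\), we have \(f=qs\) for some \(s:T_1'\rightarrow V'\). This is a morphism in \(\add T\), and it is right minimal because \(f\) is. As \(qsx=0\), the morphism \(sx\) factors through \(U_0\). But \(\Hom(\Sigma^{-1}V,U_0)=0\), so \(sx=0\). Condition \textbf a for \(T\) now gives \(x=0\).

\textbf{\(T'\) satisfies b:}
In the triangle \(B\rightarrow U'\rightarrow\Sigma U\rightarrow\Sigma B\), the last morphism is killed by \(\Hom(T',-)\), because \(\Hom(V,\Sigma U)=0\) and \(\Hom(U',\Sigma B)=0\). Its summands give the required triangles for the summands of \(\Sigma U\).

Now let \(X\) be a \(V\)-supported indecomposable, and take the triangle (\ref{Vpres}). Adding AR-triangles and a trivial triangle, we obtain a triangle \(T_1\xrightarrow eV_1\rightarrow U_1'\rightarrow\Sigma T_1\) with \(V_1\in\add V\) and \(U_1'\in\add U'\). Complete \(h'=\Sigma e\circ h\) to a triangle
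\[V_1\rightarrow Y\rightarrow X\xrightarrow{h'}\Sigma V_1.\]
The octahedral axiom for \(\Sigma^{-1}X\rightarrow T_1\rightarrow V_1\) gives a triangle \(V_0\rightarrow Y\rightarrow U_1'\rightarrow\Sigma V_0\). It splits by (\ref{vanish}), so \(Y\in\add T'\). Finally \(\Hom(V,h')=0\) because \(Hh=0\), and \(\Hom(U',h')=0\) by (\ref{vanish}).
\end{proof}

The vanishing condition in Definition \ref{refl} is automatic if we use all sources at once.

\begin{lemma}\label{all}
Let \(T=U\oplus V\) be a quotient object, where \(U\) is the sum of all sources. Then \(\Hom(V,\Sigma U)=0\).
\end{lemma}

\begin{proof}
Let \(T^i\) be a source such that \(\Sigma T^i\) is supported. By Lemma \ref{hered}, \(\Sigma T^i\in\add T\), and a simple submodule of \(H\Sigma T^i\) is isomorphic to some \(H\Sigma T^l\). Its inclusion lifts to a non-zero morphism \(\Sigma T^l\rightarrow\Sigma T^i\), which is invertible because \(T^i\) is a source. So \(H\Sigma T^i\) is simple. Thus \(\Sigma T^i\) is a source, and \(\Hom(V,\Sigma T^i)=0\).
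\end{proof}

\section{Cluster-tilting objects and the non-hereditary case}

In this section \(\T\) is connected. We first show that a quotient object without sources is cluster-tilting. We then show that when \(\Gamma\) is not hereditary, the sources can be removed by reflections.

The first lemma is close to \cite[thm F]{Bel} and \cite[thm 1.3]{LZ}. We include a proof in the form we need.

\begin{lemma}\label{ct}
Let \(T\) be a rigid quotient object with \(\Sigma T\in\add\tau T\). Then \(\Sigma T\cong\tau T\), and \(T\) is cluster-tilting.
\end{lemma}

\begin{proof}
Counting summands gives \(\Sigma T\cong\tau T\). Let \(\mathcal Z\) be the class of indecomposables \(Z\notin\add\Sigma T\) with \(HZ=0\), and let \(Z\in\mathcal Z\). Lemma \ref{key} gives \(\Hom(Z,\tau T)=0\) and \(\Hom(\Sigma T,Z)=0\). This means that \(H\Sigma Z=0\) and \(H\Sigma^{-1}Z=0\). As \(T\) and \(\Se T\) are fully supported, we also have \(\Sigma Z\notin\add\Sigma T\) and \(\Sigma^{-1}Z\notin\add\tau T\).

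So \(\mathcal Z\) is closed under \(\Sigma^{\pm1}\), and it is empty because \(\T=\thick T\). Together with rigidity this gives \(\add T=\{X\mid\Hom(T,\Sigma X)=0\}\). The other equality follows from \(\Hom(X,\Sigma T)\cong\Hom(X,\tau T)\cong D\Hom(T,\Sigma X)\).
\end{proof}

Conversely, a basic cluster-tilting object \(C\) satisfies \(\Hom(C,\tau C)=0\) by (\ref{AR}), and hence \(\tau C\cong\Sigma C\).

\begin{lemma}\label{nosource}
A quotient object \(T\) without sources is cluster-tilting.
\end{lemma}

\begin{proof}
There is no simple projective \(\Gamma\)-module. By Lemma \ref{hered}(2), \(H\Sigma T\) has zero socle, so \(T\) is rigid. By Lemma \ref{ct} it suffices to show that
\[L=\{l\mid\Sigma T^l\notin\add\tau T\}\]
is empty. If \(j\in L\) and \(\Hom(T^l,T^j)\neq0\), then \(l\in L\). Otherwise Lemma \ref{key}(2) would apply to a non-zero morphism \(\Sigma T^l\rightarrow\Sigma T^j\).

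Suppose that \(L\) is not empty, and choose \(j\in L\) with \(P_j\) of minimal length. By the above, the minimal projective resolution of \(S_j\) involves only modules \(P_l\) with \(l\in L\). For these \(l\) we have \(\Ext^2_\Gamma(S_j,S_l)=0\) by Lemma \ref{core}. So the term of degree two vanishes, and \(\rad P_j\) is a sum of modules \(P_l\) with \(l\in L\). By the choice of \(j\) it is zero. Then \(T^j\) is a source, a contradiction.
\end{proof}

We can now prove Theorem \ref{introclass}.

\begin{theorem}\label{class}
Let \(\T\) be connected. Then \(T\) is a quotient object if and only if \(\T\) has a Serre functor and at least one of the following holds.
\begin{enumerate}
\item \(\Gamma\) is hereditary and \(E\in\add(T\oplus\tau T)\).
\item \(T\) is obtained from a cluster-tilting object by finitely many reflections.
\end{enumerate}
If \(T\) is a quotient object and \(\Gamma\) is not hereditary, then repeated reflection at all sources turns \(T\) into a cluster-tilting object after finitely many steps.
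\end{theorem}

\begin{proof}
Condition (1) is sufficient by Theorem \ref{slice}, and (2) is sufficient by Theorem \ref{reflect}. Conversely, let \(T\) be a quotient object. There is a Serre functor by Theorem \ref{serre}. If \(\Gamma\) is hereditary, then (1) holds by Theorem \ref{slice}. Since reflections are invertible, it remains to prove the last statement.

Assume that \(\Gamma\) is not hereditary. Put \(T(0)=T\), and let \(T(m+1)\) be the reflection of \(T(m)\) at all its sources. By Lemma \ref{all} and Theorem \ref{reflect}, these are well-defined quotient objects. We number the summands so that \(T^i(m+1)=\tau^{-1}T^i(m)\) if \(T^i(m)\) is a source, and \(T^i(m+1)=T^i(m)\) otherwise.

Let \(I\) be the set of indices \(i\) such that \(T^i(m)\) is a source for infinitely many \(m\). Choose \(N\) such that \(T^j(m)\) is not a source when \(j\notin I\) and \(m\geq N\). For \(m\geq N\) we have
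\[T(m)=C\oplus W(m),\qquad W(m)=\bigoplus_{i\in I}T^i(m),\]
where \(C\) does not depend on \(m\).

\textbf{Step 1: \(C\neq0\).}
By Theorem \ref{slice}, some \(E^j\) has an indecomposable summand \(X\notin\add(T\oplus\tau T)\). Then \(T^j\) is not a source, since otherwise \(E^j\in\add\tau T\) by Lemma \ref{middle}. So if we write \(T=U\oplus V\) and \(T(1)=U'\oplus V\) as in section 6, then \(T^j\) is a summand of \(V\). As \(\Hom(X,T^j)\neq0\), (\ref{vanish}) shows that \(X\notin\add U'\). Hence \(X\) is not a summand of
\[T(1)\oplus\tau T(1)=U'\oplus V\oplus U\oplus\tau V.\]
The argument can therefore be repeated with the same \(j\) and \(X\). So \(T^j\) never becomes a source, and \(j\notin I\).

\textbf{Step 2: \(\Hom(C,W(m))=0\) for \(m\geq N\).}
Suppose that \(\Hom(C,T^i(m))\neq0\) with \(i\in I\). Then \(T^i(m)\) is not a source, so \(T^i(m+1)=T^i(m)\). By induction it is never a source again, contradicting \(i\in I\).

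\textbf{Step 3: \(\Hom(W(N),C)=0\).}
Suppose not. The radical of \(\add T(N)\) is nilpotent, so it is generated by morphisms between indecomposables which are irreducible in \(\add T(N)\). Hence there is such a morphism \(u:T^i(N)\rightarrow C'\), with \(i\in I\) and \(C'\) an indecomposable summand of \(C\).

Let \(m\geq N\) be minimal such that \(T^i(m)\) is a source, so that \(T^i(m)=T^i(N)\). The new summands created by a reflection at sources are sinks, so a composite of two radical morphisms through them is zero. Therefore \(u\) remains irreducible in each of \(\add T(N+1),\dots,\add T(m)\).

Let \(T^i(m)\rightarrow B\rightarrow T^i(m+1)\rightarrow\Sigma T^i(m)\) be the AR-triangle. By Theorem \ref{reflect}, \(B\in\add T(m)\). The morphism \(u\) factors through \(T^i(m)\rightarrow B\), so by irreducibility \(C'\) is a summand of \(B\). Then \(\Hom(C',T^i(m+1))\neq0\), contradicting step 2.

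\textbf{Step 4: \(C\) is cluster-tilting and \(T(N)=C\).}
By steps 2 and 3, the algebra \(\End(C)\) is a direct factor of \(\End(T(N))\). Projection onto a factor of a module category is full and dense, so \(C\) is a quotient object. By step 3, a source of \(C\) would be a source of \(T(N)\), so \(C\) has none. By Lemma \ref{nosource}, \(C\) is cluster-tilting.

Suppose that \(i\in I\), and choose \(m\geq N\) such that \(T^i(m)\) is a source. By step 2 we have \(T^i(m)\in\add\Sigma C=\add\tau C\). Then \(T^i(m+1)\in\add C\), which contradicts step 2. So \(I\) is empty and \(T(N)=C\).
\end{proof}

\begin{corollary}\label{cor}
Let \(\T\) be connected, and let \(T\) be a quotient object such that \(\Gamma\) is not hereditary.
\begin{enumerate}
\item \(\T\) has a basic cluster-tilting object with \(|T|\) indecomposable summands.
\item Up to isomorphism, \(H\) sends exactly \(|T|\) indecomposables to zero.
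\item The algebra \(\Gamma\) is connected.
\item If \(T\) is rigid, then it is cluster-tilting.
\item \(\T\) is neither 1-Calabi-Yau nor 3-Calabi-Yau.
\end{enumerate}
\end{corollary}

\begin{proof}
Let \(C\) be the cluster-tilting object from Theorem \ref{class}. Reflections preserve the number of summands, which gives (1). Statement (2) holds for \(C\), and hence for \(T\) by Theorem \ref{reflect}.

Let \(T'\) be the summand of \(T\) belonging to a non-hereditary block of \(\Gamma\). It is a quotient object, and every object killed by \(H\) is killed by \(\Hom(T',-)\). So \(|T|\leq|T'|\) by (2), which proves (3).

If \(T\) is rigid, then \(H\Sigma T=0\), and \(H\tau T=0\) by (\ref{AR}). So \(\Sigma T\cong\tau T\) by (2), and Lemma \ref{ct} gives (4).

Finally, \(\Se C\cong\Sigma^2C\). If \(\Se\cong\Sigma\) or \(\Se\cong\Sigma^3\), then \(\Sigma C\cong C\), which contradicts the rigidity of \(C\).
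\end{proof}

Condition \textbf a is automatic for rigid objects. So (4) shows that in a connected category, an object which is fully rigid in the sense of \cite{Bel} (rigid, with \(H\) full) is cluster-tilting or has a hereditary endomorphism algebra.

In the 2-Calabi-Yau case, a quotient object with non-hereditary \(\Gamma\) is itself cluster-tilting \cite[cor.~1.5]{LZ}. Our last example shows that in general the reflections are needed, even if one only asks for the abelian category up to equivalence.

\begin{example}
Let \(k\) be algebraically closed, and put \(\mathcal D=\mathcal D^b(kA_4)\) and \(F=\tau^{-1}\Sigma\). The orbit categories \(\mathcal C=\mathcal D/F\) and \(\T=\mathcal D/F^2\) are triangulated \cite{Keller} and connected. The functor \(F\) acts on the isomorphism classes of indecomposables of \(\T\) as an involution without fixed points.

The cluster category \(\mathcal C\) has a cluster-tilting object \(X=X_0\oplus X_1\oplus X_2\oplus X_3\) whose irreducible morphisms in \(\add X\) are
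\[X_0\rightarrow X_1\qquad\text{and}\qquad X_1\rightarrow X_2\rightarrow X_3\rightarrow X_1 .\]
It corresponds to a triangulation of a heptagon with an inner triangle \cite{CCS}. We regard the \(X_i\) as objects of \(\mathcal D\), and put \(C=X\oplus FX\). For all \(Y\) we have
\[\Hom_\T(C,Y)\cong\Hom_{\mathcal C}(X,Y),\qquad\Hom_\T(Y,C)\cong\Hom_{\mathcal C}(Y,X).\]
So \(C\) is cluster-tilting in \(\T\), and its sources are \(X_0\) and \(FX_0\). As \(C\) is rigid, we may reflect at \(X_0\) alone. By Theorem \ref{reflect},
\[T=\tau^{-1}X_0\oplus X_1\oplus X_2\oplus X_3\oplus FX\]
is a quotient object. It is not rigid, since \(\Sigma(\tau^{-1}X_0)\cong FX_0\).

Each of the six summands \(X_i\) and \(FX_i\) with \(i\geq1\) receives a non-zero radical morphism from one of the six. So the quiver of \(\Gamma\) has an oriented cycle, \(\Gamma\) is not hereditary, and none of the six is a source. Nor is \(\tau^{-1}X_0\) a source, since the AR-triangle ending in it has a non-zero middle term in \(\add T\). By (\ref{vanish}), \(FX_0\) is still a source. Thus \(\Gamma\) has exactly one simple projective module.

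Every basic cluster-tilting object \(C'\) of \(\T\) satisfies \(FC'\cong C'\), and therefore has an even number of sources. Hence \(\modf\Gamma\) is not equivalent to the quotient of \(\T\) by any cluster-tilting subcategory.
\end{example}

\end{document}
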